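# A short proof of the Widom–Sobolev formula for matrix-valued symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the two-term trace formula of Bollmann and Müller for truncated Wiener–Hopf operators with discontinuous matrix-valued symbols. The proof covers all three of their classes of test functions and needs only Lipschitz boundaries. It does not use the scalar Widom–Sobolev formula, even in dimension one. The logarithmic term comes from two rescalings, strong operator convergence and dominated convergence.

## 1. Introduction

### The theorem

A *chart* for an open set $\Omega\subset\mathbb R^d$ is an open ball in which, in suitable orthonormal coordinates, $\Omega$ coincides with $\{x_d>\Phi(x')\}$ for a Lipschitz function $\Phi:\mathbb R^{d-1}\to\mathbb R$. A ball that misses $\partial\Omega$ is a chart, with $\Phi$ constant. We call $\Omega$ *Lipschitz* if its charts cover $\mathbb R^d$. We write $n_\Omega$ for the unit normal and $dS$ for surface measure. For $d=1$, primed variables are absent and $dS$ is counting measure.

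Let $\Lambda,\Gamma$ be Lipschitz, let $L\ge2$, and put $D=-i\nabla$. On $L^2(\mathbb R^d;\mathbb C^n)$ define
$$P=1_\Lambda(x),\qquad Q=1_\Gamma(D/L),\qquad T=PQP,$$
$$\operatorname{Op}(A)u(x)=\Big(\frac L{2\pi}\Big)^d\iint e^{iL\xi\cdot(x-y)}A(x,\xi)u(y)\,dy\,d\xi .$$
Write $P^\perp=1-P$ and $Q^\perp=1-Q$. For $A_1,A_2\in C_b^\infty(\mathbb R^{2d};\mathbb C^{n\times n})$ put
$$\mathcal D_L=P\big(Q\operatorname{Op}(A_1)Q+Q^\perp\operatorname{Op}(A_2)Q^\perp\big)P .$$

We write $\operatorname{Tr}$ for the operator trace and $\operatorname{tr}$ for the matrix trace. On $\partial\Lambda\times\partial\Gamma$ let
$$d\omega=(2\pi)^{-d-1}|n_\Lambda(x)\cdot n_\Gamma(\xi)|\,dS(x)\,dS(\xi).$$
For a family of symbols $S(t)$, $0\le t\le1$, set
$$\mathcal V[S]=(2\pi)^{-d}\Big(\int_{\Lambda\times\Gamma}\operatorname{tr}S(1)+\int_{\Lambda\times\Gamma^c}\operatorname{tr}S(0)\Big),$$
$$\mathcal E[S]=\int d\omega\int_0^1\frac{\operatorname{tr}[S(t)-tS(1)-(1-t)S(0)]}{t(1-t)}\,dt .$$
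For $S(t)=h(tA_1+(1-t)A_2)$ we denote these numbers by $V(h)$ and $E(h)$.

**Theorem.** *Let $\Lambda,\Gamma$ be Lipschitz and $\Lambda$ bounded. Let $A_2$ be compactly supported in $\xi$, and let either $\Gamma$ be bounded or $A_1$ be compactly supported in $\xi$. Let $h(0)=0$, and assume one of the following.*

**(a)** *$W=\mathcal D_L$, and $h$ is analytic in $|z|<R$, where*
$$R>R_0:=\max_{j=1,2}\max\Big\{\sup_L\|\operatorname{Op}(A_j)\|,\ \sup_{x,\xi}\|A_j(x,\xi)\|\Big\}.$$

**(b)** *The $A_j$ are Hermitian, $W=\operatorname{Re}\mathcal D_L$, and $h\in C^\infty(\mathbb R)$.*

**(c)** *The $A_j$ are Hermitian and independent of $x$, and $W=\mathcal D_L$. The function $h\in C(\mathbb R)$ is $C^2$ outside a finite set. For some $\gamma\in(0,1]$, near each point $\lambda_0$ of that set,*
$$|(h-h(\lambda_0))^{(k)}(\lambda)|\le C|\lambda-\lambda_0|^{\gamma-k},\qquad k=0,1,2.$$

*Then, as $L\to\infty$,*
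$$\operatorname{Tr}h(W)=L^d\,V(h)+L^{d-1}\log L\;E(h)+o(L^{d-1}\log L).$$

This contains the three main theorems of Bollmann and Müller [BM] and their extension to unbounded $\Gamma$. In their notation, $V(h)$ is the sum of the two $\mathfrak W_0$ terms and $E(h)=\mathfrak W_1(\mathfrak U(h;A_1,A_2))$. Their $G_L$ is $\operatorname{Re}\mathcal D_L$ formed from the symbols $\operatorname{Re}A_j$, and their radius $t_0$ is at least $R_0$. Their variant with $\Lambda^c$ bounded is proved at the end of Section 5.

### Earlier results

Landau and Widom [LW] and Widom [W1] treated $d=1$. Widom conjectured the scalar formula for $d\ge2$ and proved a half-space case [W2]. Sobolev proved the conjecture in the memoir [S1], reducing to a flat boundary by $L$-dependent partitions of unity and trace-norm estimates. He extended it to piecewise smooth domains [S3] and to non-smooth $h$ [S2, S4].

Bollmann and Müller proved the theorem above for piecewise $C^1$ domains $\Lambda$ and piecewise $C^3$ domains $\Gamma$. Their proof takes as input the scalar asymptotics of [S3, W1] and the estimates of [S1, S2, S4].

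Recently Fournais, Larsen, Seiringer and Solovej [FLSS] obtained the formula for polynomials of $PQP$ when both sets have finite measure and finite perimeter. These sets are more general than ours. I know that work only through the accounts in [KL, MZ], which present it as a result on Fourier multipliers, so I cannot compare methods with it. Kulikov and Larsen [KL] use it to treat very rough functions of $PQP$ when one set is a finite union of parallelepipeds. Ma and Zheng [MZ] prove an analogue for Schrödinger spectral projections, using microlocal normal forms.

### What is new

The main new step is Section 2, which replaces the scalar asymptotic theory of [W1, S1, S3]. Since
$$T-T^2=(PQP^\perp)(PQP^\perp)^*,$$
the trace of $g(T)(T-T^2)$ is an integral over $y\in\Lambda^c$ of expectations of $g(T)$ in single vectors, the columns of $PQP^\perp$. Limits of such expectations require only *strong* convergence of operators, and strong convergence passes through products.

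We rescale position by the distance $r$ from $y$ to $\partial\Lambda$, and magnify momentum across $\partial\Gamma$. Both projections then converge strongly to half-line projections. The logarithm is $\int_{1/L}^1dr/r$. No error from flattening a boundary has to be estimated, different scales never have to be decoupled, and corners and points with $n_\Lambda\cdot n_\Gamma=0$ need no separate treatment. As a by-product, the piecewise smoothness assumptions of [BM] disappear.

Sections 3–5 prove everything else that is needed. All Schatten estimates come from one commutator lemma, and the three classes of test functions are handled by two resolvent bounds.

Several ideas are borrowed. The half-line model goes back to [LW, W1]. The momentum rescaling is in the spirit of two-microlocal analysis [F]. Lattice decompositions for Schatten norms are due to Birman and Solomyak, and Lemma 5 is a form of an estimate in [S2]. Commuting the symbols out and then approximating by polynomials follows [S1, BM]. The interpolation used in case (c) is from [S4].

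Beyond basic analysis, we use Rademacher's theorem, the Helffer–Sjöstrand formula (stated in Section 5), and the inequality
$$\|X+Y\|_q^q\le\|X\|_q^q+\|Y\|_q^q\qquad(0<q\le1)$$
for Schatten quasi-norms [BS, Ch. 11]. Constants $C$ never depend on $L$. We abbreviate
$$\ell=L^{d-1}\log L .$$

## 2. The logarithmic term

In this section $n=1$, $g$ is a real polynomial, and neither domain needs to be bounded. The Fourier transform $u\mapsto\hat u$ is unitary.

**Lemma 1 (half-line model).** *On $L^2(\mathbb R,d\tau)$ let $\Pi$ be the projection onto positive frequencies. For $c\in\mathbb R$ let $p_c=1_{\{c\tau>1\}}$ and $v_c=p_c/\tau$. Then*
$$\langle v_c,g(p_c\Pi p_c)v_c\rangle=|c|\int_0^1g(t)\,dt .$$

*Proof.* The case $c=0$ is trivial. Since $\Pi$ commutes with dilations and with $u\mapsto\overline{u(-\,\cdot)}$, we may assume $c=1$. The kernel of $\Pi$ is $\frac12\delta(\tau-\tau')+\frac i{2\pi}\,\mathrm{p.v.}\,(\tau-\tau')^{-1}$.

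The unitary map $u\mapsto e^{\sigma/2}u(1+e^\sigma)$ from $L^2(1,\infty)$ to $L^2(\mathbb R)$ sends $v_1$ to $1/(2\cosh\frac\sigma2)$. It turns $p_1\Pi p_1$ into convolution with $\frac12\delta+\frac i{2\pi}\,\mathrm{p.v.}\,1/(2\sinh\frac\sigma2)$. We use the classical integrals
$$\mathrm{p.v.}\!\int\frac{e^{-i\lambda\sigma}\,d\sigma}{2\sinh(\sigma/2)}=-i\pi\tanh\pi\lambda,\qquad \int\frac{e^{-i\lambda\sigma}\,d\sigma}{2\cosh(\sigma/2)}=\frac\pi{\cosh\pi\lambda}.$$
After a Fourier transform, the operator is multiplication by $t(\lambda)=\frac12(1+\tanh\pi\lambda)$. The vector has squared modulus $\pi/(2\cosh^2\pi\lambda)=t'(\lambda)$. So the expectation is $\int g(t(\lambda))t'(\lambda)\,d\lambda=\int_0^1g$. ∎

Fix a real $\psi\in C_c^\infty(\mathbb R^d)$ supported in a chart $\mathcal B$ for $\Gamma$. For $M>0$ define
$$Q_M=1_\Gamma(D/M),\qquad \hat u_M(\xi)=(2\pi)^{-d/2}M^{(1-d)/2}(\psi1_\Gamma)(\xi/M).$$
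Thus $(\psi1_\Gamma)(D/M)$ has kernel $M^{(d-1)/2}u_M(x-y)$, and $\|u_M\|^2\le CM$.

**Lemma 2 (rescaling in momentum).**

*(i) For each $\varepsilon>0$, $\ \sup_{M\ge1}\|1_{\{|z|\ge\varepsilon\}}u_M\|<\infty$.*

*(ii) Let $\nu\in\mathbb R^d$ and $O=\{z:\nu\cdot z\ne1\}$. Let $P_M$ be indicator functions that vanish on a fixed ball about $0$. Suppose that on each compact subset of $O$ they equal $1_{\{\nu\cdot z>1\}}$ for large $M$. Then*
$$\lim_{M\to\infty}\langle P_Mu_M,\,g(P_MQ_MP_M)P_Mu_M\rangle=(2\pi)^{-d-1}\int_{\partial\Gamma}\psi^2|\nu\cdot n_\Gamma|\,dS\int_0^1g .$$

*Proof.* Choose coordinates with $\Gamma=\{\xi_d>\Phi(\xi')\}$ in $\mathcal B$. For $(\eta,s)\in\mathbb R^{d-1}\times\mathbb R$ put
$$\zeta=\zeta(\eta,s)=(\eta,\Phi(\eta)+s/M),\qquad (U_Mf)(\eta,s)=M^{(d-1)/2}\hat f(M\zeta).$$
The map $U_M$ is unitary. For vectors, write $f_M\rightsquigarrow F$ if $U_Mf_M\to F$ in norm. For uniformly bounded operators, write $X_M\rightsquigarrow X$ if $U_MX_MU_M^*\to X$ strongly. These two relations imply $X_Mf_M\rightsquigarrow XF$.

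We regard functions of $s$ as Fourier transforms of functions of a variable $\tau$. Then $1_{\{s>0\}}$ is $\Pi$, and the shift $F(s)\mapsto F(s-b)$ is multiplication by $e^{ib\tau}$. Put
$$\mu(\eta)=(-\nabla\Phi(\eta),1),\qquad Z=\tau\mu(\eta),\qquad \psi_0(\eta)=\psi(\eta,\Phi(\eta)).$$
For $k\in\mathbb R^d$ we have
$$\zeta(\eta,s)-k/M=\zeta(\eta-k'/M,\ s-b_M),\qquad b_M=k_d-M[\Phi(\eta)-\Phi(\eta-k'/M)].\tag{1}$$
Here $|b_M|\le C|k|$. By Rademacher's theorem, $b_M\to k\cdot\mu(\eta)$ for almost every $\eta$.

*Step 1: multiplication operators.* By (1), $U_Me^{ik\cdot z}U_M^*$ sends $F$ to $F(\eta-k'/M,s-b_M)$. Dominated convergence for continuous, compactly supported $F$ gives $e^{ik\cdot z}\rightsquigarrow e^{ik\cdot Z}$. Fourier inversion then gives $\varphi\rightsquigarrow\varphi(Z)$ for $\varphi\in C_c^\infty(\mathbb R^d)$.

Now let $f_M$ be uniformly bounded functions that, on each compact subset of $O$, eventually equal a function $f\in C^\infty(O)$. For $\varphi\in C_c^\infty(O)$ we have both $\varphi\rightsquigarrow\varphi(Z)$ and $f_M\varphi\rightsquigarrow f(Z)\varphi(Z)$. Hence $U_Mf_MU_M^*\to f(Z)$ on all vectors $\varphi(Z)F$. These vectors are dense, because $Z\in O$ for almost every $(\eta,\tau)$. So $f_M\rightsquigarrow f(Z)$.

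In particular, with $p=1_{\{\nu\cdot Z>1\}}$ and $w(z)=1-e^{-|z|^2/2}$,
$$P_M\rightsquigarrow p,\qquad P_M/w\rightsquigarrow p/w(Z).\tag{2}$$

*Step 2: the vector.* By (1),
$$(2\pi)^{d/2}U_M\big[(1-e^{ik\cdot z})u_M\big]=\psi(\zeta)\big(1_{\{s>0\}}-1_{\{s>b_M\}}\big)+\big(\psi(\zeta)-\psi(\zeta-k/M)\big)1_{\{s>b_M\}} .$$
Since $d\eta\,ds=M\,d\zeta$, the second term has norm at most $M^{-1/2}|k|\,\|\nabla\psi\|_{L^2}$. The first term is bounded and supported in $\{|\eta|\le C,\ |s|\le C|k|\}$. It converges almost everywhere, hence in norm, to $\psi_0(\eta)(1_{\{s>0\}}-1_{\{s>k\cdot\mu\}})$.

The inverse Fourier transform of $1_{\{s>0\}}-1_{\{s>b\}}$ is $i(2\pi)^{-1/2}(1-e^{ib\tau})/\tau$. Therefore
$$(1-e^{ik\cdot z})u_M\rightsquigarrow(1-e^{ik\cdot Z})u,\qquad u:=i(2\pi)^{-(d+1)/2}\,\psi_0(\eta)/\tau,$$
and the left side has norm at most $C(1+|k|)$ for $M\ge1$. (The function $u$ itself need not lie in $L^2$.) Averaging over $k$ with the standard Gaussian measure gives
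$$\|wu_M\|\le C,\qquad wu_M\rightsquigarrow w(Z)u .$$
The bound proves (i). The limit and (2) give $P_Mu_M\rightsquigarrow pu$.

*Step 3: conclusion.* The operator $U_MQ_MU_M^*$ is multiplication by $1_\Gamma(\zeta)$. It converges strongly to $\Pi$ on the subspace of functions that vanish unless $(\eta,\Phi(\eta))\in\mathcal B$. This subspace contains $pu$ and is invariant under $p$ and $\Pi$. Applying the factors one at a time, we see that the expression in (ii) tends to $\langle pu,g(p\Pi p)pu\rangle$.

For fixed $\eta$, Lemma 1 applies with $c=\nu\cdot\mu(\eta)$. The limit is therefore
$$(2\pi)^{-d-1}\int\psi_0^2\,|\nu\cdot\mu|\,d\eta\int_0^1g .$$
Finally, $|\nu\cdot\mu|\,d\eta=|\nu\cdot n_\Gamma|\,dS$. ∎

**Proposition 3 (rescaling in position).** *Let $\phi\in C_c^\infty(\mathbb R^d)$ be real and supported in a chart for $\Lambda$. Let $H=P\,(\psi1_\Gamma)(D/L)\,P^\perp\phi$. Then*
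$$\lim_{L\to\infty}\ell^{-1}\operatorname{Tr}H^*g(T)H=\int\phi(x)^2\psi(\xi)^2\,d\omega\int_0^1g .$$

*Proof.* The operator $H$ is Hilbert–Schmidt. With $k_y=Pu_L(\cdot-y)$, its kernel gives
$$L^{1-d}\operatorname{Tr}H^*g(T)H=\int_{\Lambda^c}\phi(y)^2\langle k_y,g(T)k_y\rangle\,dy.\tag{3}$$
Let $\Lambda=\{x_d>\Psi(x')\}$ in the chart, and write $y=(y',\Psi(y')-r)$ with $r>0$. On the support of the integrand, $y'$ and $r$ are bounded, and $\operatorname{dist}(y,\Lambda)\ge\varepsilon r$ for a fixed $\varepsilon>0$.

Apply the unitary map $f\mapsto r^{d/2}f(y+rz)$ and put $M=Lr$. It turns $Q$ into $Q_M$, $u_L(\cdot-y)$ into $r^{-1/2}u_M$, and $P$ into the indicator $P_y$ of $(\Lambda-y)/r$. Thus
$$\langle k_y,g(T)k_y\rangle=\frac1r\,F_L(y),\qquad F_L(y)=\langle P_yu_M,g(P_yQ_MP_y)P_yu_M\rangle .$$
Since $P_y$ vanishes for $|z|<\varepsilon$, Lemma 2(i) gives $|F_L(y)|\le C$ when $r\ge1/L$.

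The region $r>1$ therefore contributes $O(1)$ to (3). So does the region $r<1/L$, because $\|k_y\|^2\le CL$. In the remaining region substitute $r=L^{-\theta}$. Then (3) becomes
$$\log L\int dy'\int_0^1\phi(y)^2F_L(y)\,d\theta+O(1),$$
with an integrand that is uniformly bounded and supported in a fixed bounded set.

Fix $\theta\in(0,1)$ and a point $y'$ where $\Psi$ is differentiable. Put $y_0=(y',\Psi(y'))$ and $\nu=(-\nabla\Psi(y'),1)$. As $L\to\infty$, we have $r\to0$, $y\to y_0$ and $M=L^{1-\theta}\to\infty$.

If $\phi(y_0)=0$, the integrand tends to zero. Otherwise $y_0$ lies in the chart, and the condition $y+rz\in\Lambda$ reads $\nu\cdot z>1+o(1)$, locally uniformly in $z$. So Lemma 2(ii) gives the limit of $F_L(y)$. Dominated convergence and $\nu\,dy'=\pm n_\Lambda\,dS$ finish the proof. ∎

## 3. Commutator bounds

From now on $\Lambda$ is bounded, and $0<q\le1$. For $m\in\mathbb Z^d$, let $1_m$ be the indicator of $m+[0,1)^d$, and let $\operatorname{osc}_mf$ be the diameter of $f(m+[-1,1]^d)$. Write $\langle k\rangle=1+|k|$. Scalar estimates are applied to matrices entry by entry.

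**Lemma 4.** *Let $\beta\in C_c^\infty(\mathbb R^d)$ be supported in a ball of radius $a$, and let $f$ be bounded and measurable. With $N=N(d,q)$ and $C=C(d,q,a)$,*
$$\|1_m\beta(D)\|_q\le C\|\beta\|_{C^N},\qquad \|[f,\beta(D)]\|_q^q\le C\|\beta\|_{C^N}^q\sum_m(\operatorname{osc}_mf)^q .$$

*Proof.* Take $Nq>d+1$ and normalise $\|\beta\|_{C^N}=1$. Conjugating by a plane wave, we may centre the ball at $0$. The kernel of $\beta(D)$ and each of its derivatives are then $O(\langle x-y\rangle^{-N})$.

Multiply the kernel by a smooth cutoff equal to $1$ on the product of the cubes at $m$ and $m+k$, and expand in a Fourier series in $(x,y)$. This writes $1_m\beta(D)1_{m+k}$ as a sum of rank-one operators indexed by $j\in\mathbb Z^{2d}$, with norms at most $C_K\langle k\rangle^{-N}\langle j\rangle^{-K}$ for every $K$. Hence
$$\|1_m\beta(D)1_{m+k}\|_q^q\le C\langle k\rangle^{-Nq}.$$
Summing over $k$ proves the first bound.

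In the block $1_m[f,\beta(D)]1_{m+k}$ we may replace $f$ by $f-f(m)$. On both cubes, $|f-f(m)|\le\sum_e\operatorname{osc}_{m+e}f$, where $e$ runs over a fixed lattice path from $0$ to $k$ with $O(\langle k\rangle)$ sites. Therefore
$$\sum_m\|1_m[f,\beta(D)]1_{m+k}\|_q^q\le C\langle k\rangle^{1-Nq}\sum_m(\operatorname{osc}_mf)^q .$$
Summing over $k$ proves the second bound. ∎

The first bound shows that $f(x)b(D)$ is trace class whenever $f,b$ are bounded and compactly supported: write $b=\beta b$ with a smooth cutoff $\beta$. Its trace is $(2\pi)^{-d}\int f\int b$.

For $M\ge1$, a bounded part of a Lipschitz boundary meets $O(M^{d-1})$ cubes of a grid of mesh $1/M$. So Lemma 4 with $f=1_\Lambda(\cdot/M)$ gives, after a dilation,
$$\|[P,\beta(D/M)]\|_q^q\le CM^{d-1}\|\beta\|_{C^N}^q.\tag{4}$$

Next let $\phi(x),\psi(\xi)\in C_c^\infty$. The functions $\psi(\cdot/L)$ and $(\psi1_\Gamma)(\cdot/L)$ oscillate by $O(1)$ on $O(L^{d-1})$ cubes, by $O(1/L)$ on $O(L^d)$ further cubes, and not at all elsewhere. Lemma 4, with position and momentum interchanged, gives
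$$\|[\phi,\operatorname{Op}(\psi)]\|_1+\|[\phi,\operatorname{Op}(\psi1_\Gamma)]\|_1\le CL^{d-1}\|\phi\|_{C^N}\|\psi\|_{C^1}.\tag{5}$$
The constant is uniform for supports in a fixed compact set.

**Lemma 5.** *For $\psi(\xi)\in C_c^\infty$, we have $\|[P,\operatorname{Op}(\psi1_\Gamma)]\|_q^q\le C\ell$.*

*Proof.* Let $f_j$ be $\psi$ times the mollification of $1_\Gamma$ at scale $2^{-j}$, with a compactly supported mollifier. With $2^J\le L<2^{J+1}$, write
$$\psi1_\Gamma=f_0+\sum_{j=1}^J(f_j-f_{j-1})+(\psi1_\Gamma-f_J).$$
We show that each of these $J+2$ terms contributes $O(L^{d-1})$. For $f_0$ this is (4).

The function $f_j-f_{j-1}$ is supported in $\operatorname{supp}\psi$, within $C2^{-j}$ of $\partial\Gamma$. A smooth partition of unity at scale $2^{-j}$ splits it into $O(2^{j(d-1)})$ pieces $\beta(2^j\xi)$, where each $\beta$ is supported in a unit ball and $\|\beta\|_{C^N}\le C$. By (4), each piece contributes $O((2^{-j}L)^{d-1})$.

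The last term is a sum of $O(L^{d-1})$ functions $b(L\xi)$, with $|b|\le C$ and $b$ supported in a unit ball. The first bound of Lemma 4 gives $\|Pb(D)\|_q+\|b(D)P\|_q\le C$. ∎

Let $S\in C_b^\infty$ be a matrix symbol with compact support in $\xi$. Expanding in a Fourier series in $\xi$ on a large cube and multiplying by a cutoff $\chi$ gives
$$S(x,\xi)=\sum_{k\in\mathbb Z^d}b_k(x)\psi_k(\xi),\quad \psi_k=\chi(\xi)e^{ick\cdot\xi},\quad \|b_k\|_{C^N}\le C\langle k\rangle^{-K}\|S\|_{C^{N+K}}\tag{6}$$
for all $N,K$. The $b_k$ vanish outside the $x$-support of $S$. Each $C^N$ norm of $\psi_k$ grows polynomially in $k$, so (4) and (5) can be summed over the series $\operatorname{Op}(S)=\sum b_k\operatorname{Op}(\psi_k)$. The series also gives $\|\operatorname{Op}(S)\|\le C\|S\|_{C^{d+1}}$.

Write $X\equiv Y$ if $\|X-Y\|_1=O(L^{d-1})$. This relation survives multiplication by uniformly bounded operators.

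**Lemma 6.** *For $S,S'\in C_c^\infty(\mathbb R^{2d};\mathbb C^{n\times n})$,*
$$[\operatorname{Op}(S),P]\equiv0,\qquad[\operatorname{Op}(S),Q]\equiv0,$$
$$\operatorname{Op}(S)^*\equiv\operatorname{Op}(S^*),\qquad\operatorname{Op}(S)\operatorname{Op}(S')\equiv\operatorname{Op}(SS').$$
*For supports in a fixed compact set and some fixed $N$, the implied constants are at most $C\|S\|_{C^N}$, or $C\|S\|_{C^N}\|S'\|_{C^N}$ in the last relation.*

*Proof.* By (6) it suffices to treat symbols $b(x)\psi(\xi)$ with scalar $\psi$. The first relation follows from (4), and the last two from (5). The second follows from (5) and the identity
$$[b\operatorname{Op}(\psi),Q]=[b,\operatorname{Op}(\psi1_\Gamma)]-Q[b,\operatorname{Op}(\psi)].\qquad∎$$

## 4. Polynomial test functions

For a polynomial $S(t)=\sum_kS_kt^k$ with coefficients in $C_c^\infty(\mathbb R^{2d};\mathbb C^{n\times n})$, put
$$\mathcal T(S)=\sum_k\operatorname{Op}(S_k)T^kP .$$
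By Lemma 6,
$$\mathcal T(S)\mathcal T(S')\equiv\mathcal T(SS'),\qquad\mathcal T(S)^*\equiv\mathcal T(S^*).\tag{7}$$
The order of the matrix factors is never changed, so they need not commute.

**Proposition 7.** $\ \operatorname{Tr}\mathcal T(S)=L^d\,\mathcal V[S]+\ell\,\mathcal E[S]+o(\ell)$.

*Proof.* First let $S$ be affine in $t$. Then $\mathcal E[S]=0$ and
$$\mathcal T(S)\equiv P\operatorname{Op}(S(1))QP+P\operatorname{Op}(S(0))Q^\perp P .$$
By (6) and the formula for $\operatorname{Tr}f(x)b(D)$, the right side has trace $L^d\mathcal V[S]$. Thus
$$|\operatorname{Tr}\mathcal T(S)-L^d\mathcal V[S]|\le CL^{d-1}\big(\|S(0)\|_{C^N}+\|S(1)\|_{C^N}\big).\tag{8}$$

By linearity it remains to treat $S(t)=t^{k+1}(1-t)G$, with $k\ge0$ and $G\in C_c^\infty$. We must show
$$\ell^{-1}\operatorname{Tr}\operatorname{Op}(G)(T-T^2)T^k\longrightarrow\int\operatorname{tr}G\,d\omega\int_0^1t^k\,dt.\tag{9}$$
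Take a cutoff $\chi(\xi)$ with $G\chi=G$. We have $\operatorname{Op}(G)=\operatorname{Op}(G)\operatorname{Op}(\chi)$ and $T-T^2=PQP^\perp QP$. By (4), $\operatorname{Op}(\chi)PQP^\perp\equiv P\operatorname{Op}(\chi1_\Gamma)P^\perp$. So Lemma 5 gives
$$\|\operatorname{Op}(G)(T-T^2)\|_1\le C\ell\,\|\operatorname{Op}(G)\|,\tag{10}$$
uniformly for supports in a fixed compact set.

We may therefore prove (9) term by term in the expansion (6). After taking the matrix trace, we may assume that $n=1$ and that $G$ is a product of a function of $x$ and a function of $\xi$.

Each of these two functions is a finite linear combination of squares of real smooth functions supported in charts. To see this, take real and imaginary parts, use a partition of unity, and note that $4b=(\chi+b)^2-(\chi-b)^2$ when $\chi b=b$. So we may assume $G=\phi^2\psi^2$, with $\phi,\psi$ as in Proposition 3. By Lemma 6,
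$$H=PQ\operatorname{Op}(\phi\psi)^*P^\perp\equiv\operatorname{Op}(\phi\psi)PQP^\perp .$$
Hence $\operatorname{Op}(G)(T-T^2)T^k\equiv HH^*T^k$, and Proposition 3 gives (9). ∎

We now turn to the operator $W$ of the theorem. If $\Gamma$ is bounded, multiply $A_1$ by a cutoff in $\xi$ that takes values in $[0,1]$ and equals $1$ on $\overline\Gamma$. This changes none of $W$, $V(h)$, $E(h)$. So we may assume that both $A_j$ have compact support in $\xi$; we keep the original value of $R_0$. In particular, $W$ is trace class.

Choose $\phi(x)\in C_c^\infty$ with $0\le\phi\le1$ and $\phi=1$ on $\overline\Lambda$. Put
$$B_j=\phi A_j,\qquad B(t)=tB_1+(1-t)B_2 .$$
The $B_j$ give the same $V(h)$ and $E(h)$ as the $A_j$. By (5) and (6),
$$\operatorname{Op}(A_1)QP=\operatorname{Op}(A_1)Q\phi P\equiv\operatorname{Op}(B_1)QP,$$
and likewise for $A_2$ and $Q^\perp$. Lemma 6 now gives
$$\mathcal D_L\equiv\operatorname{Op}(B_1)T+\operatorname{Op}(B_2)(P-T)=\mathcal T(B).$$
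Using (7) for the real part in case (b), we obtain in all three cases
$$W\equiv\mathcal T(B).\tag{11}$$
For a polynomial $h$ with $h(0)=0$, (7) gives $h(W)\equiv\mathcal T(h(B))$. Proposition 7 then proves the theorem for polynomials.

## 5. General test functions

For $f(0)=0$ put
$$E_L(f)=\ell^{-1}\big(\operatorname{Tr}f(W)-L^dV(f)\big),$$
and in general put $E_L(f)=E_L(f-f(0))$. Both $E_L$ and $E$ are linear and vanish on constants. We know that $E_L(f)\to E(f)$ for polynomials. It remains to find bounds that are uniform in $L$.

### A resolvent bound

Let $r_z(\lambda)=(\lambda-z)^{-1}+z^{-1}$, so that $(\lambda-z)r_z(\lambda)=\lambda/z$. Suppose that $\kappa\ge1$ bounds $|z|^{-1}$, $\|(W-z)^{-1}\|$ and $\sup\|(B_j-z)^{-1}\|$. We claim that, for some fixed integer $m\ge2$,
$$|E_L(r_z)|\le C\kappa^m.\tag{12}$$

Put $\rho(t)=t\,r_z(B_1)+(1-t)r_z(B_2)$ and $G_z=(B_1-B_2)(r_z(B_1)-r_z(B_2))$. These symbols are supported in a fixed compact set, and each of their $C^N$ norms is bounded by a constant times a power of $\kappa$. Multiplying out gives
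$$(B(t)-z)\rho(t)=B(t)/z-t(1-t)G_z.\tag{13}$$
By (7) and (11),
$$(W-z)\big(\mathcal T(\rho)-r_z(W)\big)=(W-z)\mathcal T(\rho)-W/z\equiv-\operatorname{Op}(G_z)(T-T^2),$$
with an implied constant polynomial in $\kappa$. Multiply by $(W-z)^{-1}$ and use (10). This gives $\|\mathcal T(\rho)-r_z(W)\|_1\le C\kappa^m\ell$. Since $\rho$ is affine and $\mathcal V[\rho]=V(r_z)$, (8) proves (12).

### Case (a)

Fix $R_0<R'<R$. We have $\|W\|\le R_0$, because $W$ is a compression of a block-diagonal operator whose blocks have norm at most $R_0$. Also $\|B(t)\|\le R_0$ for $t\in[0,1]$.

By (12), $E_L(r_z)$ is uniformly bounded on $|z|=R'$. So is $E(r_z)$, because (13) gives
$$r_z(B(t))-\rho(t)=t(1-t)(B(t)-z)^{-1}G_z .$$
For $f$ analytic in $|z|<R$, Cauchy's formula $f(\lambda)-f(0)=-\frac1{2\pi i}\oint_{|z|=R'} f(z)r_z(\lambda)\,dz$ now yields
$$|E_L(f)|+|E(f)|\le C\max_{|z|=R'}|f(z)| .$$
Approximating $h$ by its Taylor polynomials proves (a).

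### Two facts for the self-adjoint cases

Fix $q\in(0,1)$, with $q<\gamma$ in case (c). Let $I=[-R_0-1,R_0+1]$. Its interior contains the spectra of $W$ and $B(t)$. Write $[f]_q$ for the $q$-Hölder seminorm on $I$.

The ordered eigenvalues of the Hermitian matrix $B(t)$ are Lipschitz in $t$. So the numerator in the definition of $E(f)$ is bounded by $C[f]_q\min(t,1-t)^q$, and
$$|E(f)|\le C[f]_q.\tag{14}$$

The second fact is the Helffer–Sjöstrand formula [D, §2.2], which is the Cauchy–Pompeiu formula for a particular extension of $f$. Let $k\ge1$, and let $f\in C^{k+1}(\mathbb R)$ be supported in an interval $J$ of length $\delta$. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $z=x+iy$ set $\tilde f(z)=\chi(y/\delta)\sum_{j=0}^kf^{(j)}(x)(iy)^j/j!$. Then, for real $\lambda$,
$$f(\lambda)=\frac1\pi\int\frac{\bar\partial\tilde f(z)}{\lambda-z}\,dx\,dy,\qquad|\bar\partial\tilde f(z)|\le C_k\|f^{(k+1)}\|_\infty\,|y|^k\,1_{J\times[-\delta,\delta]}(x,y).\tag{15}$$
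The bound follows by differentiating $\tilde f$ and using $\|f^{(j)}\|_\infty\le\delta^{k+1-j}\|f^{(k+1)}\|_\infty$.

### Case (b)

Here (12) holds with $\kappa=1+|y|^{-1}$. Given a smooth $f$, multiply it by a fixed cutoff supported in $I$ and equal to $1$ on $[-R_0,R_0]$. This does not change $E_L(f)$. Formula (15) with $k=m$ gives
$$E_L(f)=\frac1\pi\int\bar\partial\tilde f(z)\,E_L(r_z)\,dx\,dy .$$
The interchange of trace and integral is justified by $|r_z(\lambda)|\le|\lambda|/y^2$. Hence $|E_L(f)|\le C\|f\|_{C^{m+1}(I)}$. Polynomials are dense in $C^{m+1}(I)$, so this bound and (14) prove (b).

### Case (c)

Now $W=PXP$, where $X=\operatorname{Op}\big((A_1-A_2)1_\Gamma+A_2\big)$ is a self-adjoint Fourier multiplier. For continuous $f$ put
$$\Delta(f)=P\big(f(W)-f(X)\big)P .$$
If $f(0)=0$, then $Pf(W)P=f(W)$, and $Pf(X)P$ is trace class with trace $L^dV(f)$. Also $\Delta$ vanishes on constants. So $E_L(f)=\ell^{-1}\operatorname{Tr}\Delta(f)$ whenever $\Delta(f)$ is trace class.

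The resolvent identity gives
$$\Delta(r_z)=(W-z)^{-1}PXP^\perp(X-z)^{-1}P .$$
By (4) and Lemma 5, $\|\Delta(r_z)\|_q^q\le C\ell|y|^{-2q}$. The definition of $\Delta$ gives $\|\Delta(r_z)\|\le2/|y|$. Therefore
$$\|\Delta(r_z)\|_1\le\|\Delta(r_z)\|^{1-q}\|\Delta(r_z)\|_q^q\le C\ell\,|y|^{-1-q}.$$
Insert this in (15) with $k=1$. For $f\in C^2$ supported in an interval of length $\delta$, we obtain
$$\|\Delta(f)\|_1\le C\ell\,\delta^{2-q}\|f''\|_\infty.\tag{16}$$
After a cutoff, this gives $|E_L(f)|\le C\|f\|_{C^2(I)}$ for every $f\in C^2$. By (14) and the density of polynomials, $E_L(f)\to E(f)$ for all such $f$.

The function $h$ is the sum of a $C^2$ function and finitely many functions
$$f(\lambda)=(h(\lambda)-h(\lambda_0))\,\chi(2^{j_0}(\lambda-\lambda_0)),$$
one for each singular point $\lambda_0$, with $j_0$ large. Write $f=\sum_{j\ge j_0}f_j$, where
$$f_j(\lambda)=(h(\lambda)-h(\lambda_0))\big[\chi(2^j(\lambda-\lambda_0))-\chi(2^{j+1}(\lambda-\lambda_0))\big].$$
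The series converges uniformly. Each $f_j$ is $C^2$, is supported in an interval of length $2^{1-j}$, and satisfies $\|f_j^{(k)}\|_\infty\le C2^{j(k-\gamma)}$ for $k=0,1,2$. These bounds and (16) give
$$\ell^{-1}\|\Delta(f_j)\|_1+[f_j]_q\le C2^{-j(\gamma-q)} .$$
Hence $\Delta(f)=\sum\Delta(f_j)$ in trace norm, and $E_L(f)=\sum E_L(f_j)$ converges uniformly in $L$. By (14), $E(f)=\sum E(f_j)$. Passing to the limit term by term gives $E_L(f)\to E(f)$. This proves (c) and completes the proof of the theorem. ∎

### Domains with bounded complement

*In case (c), suppose that $\Lambda^c$ is bounded instead of $\Lambda$. Then*
$$\ell^{-1}\operatorname{Tr}\big[h(W)-Ph(X)P\big]\to E(h).$$

*Proof.* Section 2 did not use boundedness. Estimate (4) and Lemma 5 still hold, because $[P,\cdot]=-[P^\perp,\cdot]$. Hence Lemma 6 and (9) still hold.

For polynomial $h$, define $G_k(\xi)\in C_c^\infty$ by
$$h(tA_1+(1-t)A_2)-th(A_1)-(1-t)h(A_2)=t(1-t)\sum_kG_kt^k .$$
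Commuting smooth multipliers through $P$ by (4) gives
$$\Delta(h)\equiv\sum_k\operatorname{Op}(G_k)(T-T^2)T^k .$$
Take $\phi(x)\in C_c^\infty$ equal to $1$ on $\Lambda^c$. Then $P^\perp\operatorname{Op}(G_k)=P^\perp\operatorname{Op}(\phi G_k)$. Since $T-T^2=PQP^\perp QP$, estimate (4) and Lemma 6 allow us to replace $G_k$ by $\phi G_k$. Now (9) proves the claim for polynomials. The argument for case (c) extends it to general $h$, with $E_L(f)$ defined as $\ell^{-1}\operatorname{Tr}\Delta(f)$. ∎
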